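\documentclass[10pt,aps,prd,reprint,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}[1]{\times10^{#1}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\phie}{\phi_\oplus}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}

\title{Sterile Neutrino Shape-shifting at High Altitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reactor, tritium, and accelerator searches exclude most of the sterile neutrino mixing suggested by the gallium and LSND anomalies.
Davoudiasl and Denton addressed solar and cosmological constraints by sourcing the sterile mass from ordinary matter through an ultralight scalar, but the laboratory conflicts remain in their model.
We observe that the Baksan gallium experiments and LSND ran about 2 km above sea level, while the short-baseline and tritium searches that contradict them ran below 0.5 km.
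We construct a model in which the Earth's scalar field makes the mixing large only in a thin shell at the higher altitude.
One sterile neutrino then gives a gallium ratio of $0.85$ and an LSND probability of $2.2\e{-3}$ while satisfying the reactor, tritium, accelerator, solar, and cosmological limits.
A rotating ultralight dark matter field prevents its production in the early universe, which we show the original oscillating field fails to do at its reference point.
The model is finely tuned, and it predicts a distortion of the atmospheric neutrino flux that remains to be tested.
\end{abstract}

\maketitle

\section{Introduction}

The gallium deficit \cite{BEST,ER} and the LSND excess \cite{LSND} are two of the longest-standing hints of a light sterile neutrino \cite{whitepaper}.
That interpretation conflicts with cosmology \cite{Hagstotz}, with solar neutrinos \cite{solarbounds}, and with other laboratory experiments.
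Davoudiasl and Denton (DD) \cite{DD} addressed the first two conflicts with an ultralight scalar that couples to nucleons and to the sterile mass.
Their sterile neutrino has essentially the same properties in every laboratory, so the third conflict is untouched.
It has since become more severe \cite{KATRIN,MicroBooNE,reactor}.

In this article, we extend the DD mechanism so that it also removes the laboratory conflict.
We take the Earth's contribution to the sterile mass to have the opposite sign to the bare mass, so that the two nearly cancel about 2 km above sea level.
The mixing is then large at Baksan and Los Alamos and small near sea level.
A single sterile neutrino accounts for both the gallium and LSND rates, with no separate parameter for its mixing with $\nu_\mu$.
We also find that sterile neutrino production at the DD dark matter (DM) reference point was underestimated by four orders of magnitude, and we give a cosmological history without this problem.

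Several ingredients have appeared before.
Dependence of short-baseline oscillations on the medium along the beam was proposed in Refs.~\cite{KNW,Zurek,Ciuffoli}, and dependence on energy in Ref.~\cite{Schwetz}.
The gallium anomaly can be separated from reactor and solar data by a narrow resonance at the $^{51}$Cr line \cite{BGK}, which does not produce the LSND signal, or by steeply energy-dependent decoherence \cite{FS}.
A cosmological scalar that makes the sterile neutrino heavy at early times was studied in Refs.~\cite{Bezrukov1,Farzan,Cline}, and conversion at zero crossings of a Majorana mass in Refs.~\cite{Bezrukov2,Plestid}.
We borrow the rotating condensate from Refs.~\cite{AD,spin} and the use of scalar partners to control loop corrections from Ref.~\cite{FNW}.
To our knowledge, altitude has not previously been used to reconcile the anomalies with the null searches, and no earlier model with one sterile neutrino fits both anomalies under all of these limits.

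Our result has three limitations.
The model is tuned, as quantified below.
The simultaneous fit to both anomalies assumes that lateral density variations in the Earth do not greatly change the relative heights of the sites, although the gallium fit alone needs much less.
Finally, we compare with published rates and limits one at a time, and we have not fitted atmospheric neutrino data.

\section{Light Sterile Neutrinos}

With updated cross sections, the ratios of measured to expected gallium source rates are \cite{ER} $0.81\pm0.04$ and $0.78\pm0.04$ (BEST), $0.97\pm0.12$ and $0.81\pm0.10$ (SAGE), and $0.97\pm0.11$ and $0.83\pm0.11$ (GALLEX).
The significance comes from BEST and SAGE, both at Baksan.
A nuclear physics explanation has been suggested \cite{Cadeddu}, but the solar capture rate argues against it \cite{ER}.
LSND, at Los Alamos, measured a $\bar\nu_\mu\to\bar\nu_e$ probability of $(2.64\pm0.67\pm0.45)\e{-3}$ \cite{LSND}.
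Its own allowed band extends to $\Delta m^2\sim100$ eV$^2$, where the oscillations are averaged.

On the other side, KATRIN excludes the gallium best fit that DD aimed to reproduce at 96.6\% C.L.\ \cite{KATRIN}.
A recent analysis finds a $3.8\sigma$ tension between the gallium data and the reactor, solar, and tritium data \cite{Giunti}.
At large $\Delta m^2$, KARMEN and NOMAD require $\sin^22\theta_{\mu e}<1.7\e{-3}$ and $1.4\e{-3}$ at 90\% C.L.\ \cite{KARMEN,NOMAD}.
MicroBooNE \cite{MicroBooNE} and $\nu_\mu$ disappearance searches \cite{numu} constrain the lower mass range.

For masses of tens of eV, the Troitsk 95\% C.L.\ limit on $|U_{e4}|^2$ lies between $0.005$ and $0.01$ for $20<m_4<100$ eV \cite{Troitsk}.
The main KATRIN search ends at 40 eV \cite{KATRIN}, and its wider search improves on earlier limits between 0.1 and 1 keV \cite{KATRINkeV}.

Table~\ref{tab:sites} lists the approximate altitudes of the relevant laboratories.
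Baksan and Los Alamos are the two highest, and they are more than a kilometer above the null searches.

\section{An Ultralight Boson Model}

We consider a real scalar $\phi$ coupled to nucleons $n$, a complex scalar $X$ that will be the DM, and a Dirac sterile neutrino $\nu_s$:
\begin{align}
{\cal L}\supset{}& g_n\phi\,\bar nn-\tfrac12m_\phi^2\phi^2-m_X^2|X|^2\nonumber\\
&-\left(m_s\,\bar\nu_{sR}\nu_{sL}+{\rm H.C.}\right),\label{L}\\
m_s={}&M-i\mu-g_s\phi-g_XX\,.\label{ms}
\end{align}
All parameters are real and positive, with the reference values in Table~\ref{tab:parameters}.
The small imaginary part $\mu$ keeps $m_s$ from vanishing when its real part changes sign.
We also include two complex scalar partners of $\nu_s$, which cancel its loop correction to the potential; see Appendix~\ref{sec:loops}.
Today $g_X|X|\sim10^{-3}$ eV in the Solar System, so we drop this term until Sec.~\ref{sec:cosmology}.

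The static field obeys $(\nabla^2-m_\phi^2)\phi=-g_nn_N$, where $n_N$ is the nucleon density.
We take $1/m_\phi=500$ km, so that $x\equiv m_\phi R_\oplus=12.7$.
Outside a spherical Earth,
\beq
\phi(r)=\frac{g_nn_{\rm eff}}{2m_\phi^2}\left(1-\frac1x\right)\frac{R_\oplus}{r}\,e^{-m_\phi(r-R_\oplus)}\,,
\label{phi}
\eeq
where $n_{\rm eff}$ corresponds to a depth-weighted density $\rho_{\rm eff}=3.7$ g/cm$^3$.
Appendix~\ref{sec:earth} derives this result and shows that MICROSCOPE requires $g_n\lesssim5.5\e{-24}$ at this range.
For $g_n=4\e{-24}$, the surface value is $\phie=2.0\e{11}$ eV and the scale height is $\ell=(m_\phi+1/R_\oplus)^{-1}=464$ km.

The short range matters because the Earth is oblate.
The level surfaces of a massless field would depart from sea level by 11 km between the equator and the poles.
At our range the departure is only $0.65$ km.
A site at altitude $h$ and latitude $\beta$ then has the effective height
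\beq
z=h+0.65~{\rm km}\,(\cos^2\beta-0.53)\,,
\label{z}
\eeq
where the constant is chosen so that $z=h$ at Baksan.

Let $z_0$ be the height at which $g_s\phi=M$.
For $|z-z_0|\ll\ell$ we have
\beq
m_s(z)=\sigma\,(z-z_0)-i\mu\,,\qquad\sigma=M/\ell\,.
\label{msz}
\eeq
We choose $z_0=1.94$ km and $\sigma=22.4$ eV/km.
Placing $z_0$ to within $0.3$ km is a tuning of $6\e{-4}$ between $M$ and $g_s\phie$, for which we offer no dynamical reason.

\begin{table}
\centering
\caption{Reference parameters. The value of $g_s$ is rounded; its precise value is fixed by $z_0=1.94$ km.}
\begin{tabular}{|l|c||l|c|}
\hline
$m_\phi$ (eV) & $3.9\e{-13}$ & $M$ (eV) & $1.04\e{4}$\\
$g_n$ & $4\e{-24}$ & $\mu$ (eV) & 6\\
$g_s$ & $5.1\e{-8}$ & $m_D$ (eV) & 3\\
$m_X$ (eV) & $10^{-10}$ & $g_X$ & $10^{-10}$\\\hline
\end{tabular}
\label{tab:parameters}
\end{table}

\section{Neutrino Masses and Mixing}

Write the active flavors as $\nu_{\alpha L}=\sum_{i=1}^3U_{\alpha i}\nu_{iL}$, with $U$ unitary.
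We take the Higgs Yukawa couplings to generate
\beq
-{\cal L}\supset m_D\,\bar\nu_{sR}\nu_{1L}+\sum_{i=2,3}m_i\,\bar\nu_{iR}\nu_{iL}+{\rm H.C.}
\label{Yukawa}
\eeq
These terms conserve separate lepton numbers for $(\nu_1,\nu_s)$, $\nu_2$, and $\nu_3$.
Only the charged lepton Yukawa couplings break them, so the alignment is radiatively stable.

In vacuum $\nu_2$ and $\nu_3$ decouple.
A neutrino of energy $E$ in the $(\nu_1,\nu_s)$ sector evolves with
\beq
H=\frac1{2E}\begin{pmatrix}m_D^2&m_Dm_s\\ m_Dm_s^*&|m_s|^2\end{pmatrix},
\label{H}
\eeq
and an antineutrino with $m_s\to m_s^*$.
This matrix has rank one.
One eigenstate is therefore massless in every environment, and the other has
\beq
m_4^2=m_D^2+|m_s|^2\,,\qquad\sin^2\theta=\frac{m_D^2}{m_4^2}\,,
\label{m4}
\eeq
with $|U_{\alpha4}|^2=|U_{\alpha1}|^2\sin^2\theta$.
The two levels never cross.
The light spectrum is normally ordered and does not depend on $\phi$ or $X$.

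Near the Earth's surface, \eq{msz} gives
\beq
\sin^2\theta=\frac{u}{1+t^2}\,,\qquad m_4=m_c\sqrt{1+t^2}\,,
\label{profile}
\eeq
where $t=(z_0-z)/w$ and
\begin{align}
m_c&=\sqrt{m_D^2+\mu^2}=6.7~{\rm eV}\,,\nonumber\\
u&=m_D^2/m_c^2=0.2\,,\qquad w=m_c/\sigma=0.30~{\rm km}\,.
\end{align}
Thus the mixing is large only in a shell of half-width $w$.

We use $\sin^2\theta_{12}=0.304$ \cite{JUNO} together with $\sin^2\theta_{13}=0.022$, $\sin^2\theta_{23}=0.47$, and $\delta_{\rm CP}=212^\circ$ \cite{NuFIT}.
These give $|U_{e1}|^2=0.68$ and $|U_{\mu1}|^2=0.11$.
The latter ranges from about $0.07$ to $0.25$ as $\delta_{\rm CP}$ and $\theta_{23}$ are varied.

\begin{table*}
\centering
\caption{Approximate site latitudes and altitudes, effective heights from \eq{z}, and sterile neutrino parameters from \eq{profile}. For underground laboratories, $h$ is the altitude of the experimental hall.}
\begin{tabular}{|l|l|c|c|c|c|c|}
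\hline
Site & Experiments & $\beta$ & $h$ (km) & $z$ (km) & $m_4$ (eV) & $|U_{e4}|^2$\\\hline
Los Alamos & LSND & $35.9^\circ$ & 2.10 & 2.18 & 8.6 & 0.083\\
Baksan & BEST, SAGE & $43.3^\circ$ & 1.70 & 1.70 & 8.6 & 0.083\\\hline
Gran Sasso & GALLEX, Borexino & $42.5^\circ$ & 0.96 & 0.97 & 23 & 0.012\\
Kamioka & Super-Kamiokande, KamLAND & $36.4^\circ$ & 0.36 & 0.44 & 34 & 0.0052\\
Oak Ridge & PROSPECT & $35.9^\circ$ & 0.25 & 0.33 & 37 & 0.0046\\
Fermilab & MicroBooNE, MINOS+ & $41.8^\circ$ & 0.22 & 0.24 & 39 & 0.0041\\
Daya Bay & Daya Bay & $22.6^\circ$ & 0.0 & 0.21 & 39 & 0.0040\\
Karlsruhe & KATRIN & $49.1^\circ$ & 0.11 & 0.04 & 43 & 0.0033\\
Troitsk & Troitsk nu-mass & $55.5^\circ$ & 0.17 & 0.03 & 43 & 0.0033\\
Rutherford Laboratory & KARMEN & $51.6^\circ$ & 0.12 & 0.03 & 43 & 0.0033\\\hline
\end{tabular}
\label{tab:sites}
\end{table*}

\section{Laboratory Experiments}

\subsection{The Gallium and LSND Anomalies}

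For $m_4=8.6$ eV the oscillation length is $2.5$ cm at the $^{51}$Cr energy and less than 2 m at LSND.
The oscillations are therefore averaged in both cases:
\begin{align}
P_{ee}&=1-2|U_{e4}|^2\left(1-|U_{e4}|^2\right),\label{Pee}\\
P_{\mu e}&=2|U_{e1}|^2|U_{\mu1}|^2\sin^4\theta\,.\label{Pme}
\end{align}
Baksan and Los Alamos lie at $t=\pm0.8$, where $\sin^2\theta=0.122$.
We find
\beq
P_{ee}^{\rm Baksan}=0.848\,,\qquad P_{\mu e}^{\rm LSND}=2.2\e{-3}\,,
\label{main}
\eeq
while $P_{ee}=0.977$ for GALLEX.
The two BEST zones have equal deficits, in agreement with the data.
With the cross section fixed at its central value, the six gallium ratios give $\chi^2=6.8$, compared with $59$ without oscillations.
The LSND probability is $0.5$ standard deviations below the measurement.

The position and shape of the shell were chosen to obtain \eq{main}, so this agreement is a fit.
The flavor content of $\nu_4$, however, is fixed by three-flavor data once \eq{Yukawa} is assumed.

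The model also reduces the $\nu_e$ flux at LSND by 15\% relative to KARMEN.
Their $\nu_e$--carbon cross sections are $(8.9\pm0.3\pm0.9)$ and $(9.1\pm0.5\pm0.8)$ in units of $10^{-42}$ cm$^2$, respectively \cite{CS}.
The measured ratio exceeds our prediction by about one standard deviation.

\subsection{Null Searches}

The short-baseline reactor and accelerator searches have $z\lesssim0.45$ km.
To allow for the lateral offsets estimated in Appendix~\ref{sec:earth}, we assume only $z\le0.75$ km.
Then \eq{profile} gives $m_4>27$ eV and $\sin^2\theta<0.012$, so that
\begin{align}
\sin^22\theta_{ee}&<0.033\,,\qquad\sin^22\theta_{\mu\mu}<0.006\,,\nonumber\\
\sin^22\theta_{\mu e}&<5\e{-5}\,.
\end{align}
The appearance amplitude is about thirty times below the KARMEN and NOMAD limits and is invisible to MicroBooNE.
The $\nu_\mu$ disappearance limits at these masses are no stronger than $\sin^22\theta_{\mu\mu}\approx0.02$ \cite{numu}.
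At reactors the oscillation length is a few centimeters at most, so there is no spectral distortion.
The rate falls by less than $1.7\%$, which is within the flux uncertainty.
For the same reasons, the model does not explain the MiniBooNE excess or the Neutrino-4 claim.

At the tritium laboratories, $m_4=43$ eV and $|U_{e4}|^2=0.0033$.
This point is below the Troitsk limit and beyond the mass range of Ref.~\cite{KATRIN}.
Long-baseline beams stay below the shell, and their sterile mixing decreases further as they go underground.

\subsection{Dependence on the Site Heights}

Let $\delta$ be the true difference in $z$ between Los Alamos and Baksan, and let $D$ be the height of the lower of the two above the tritium laboratories.
Keep $u=0.2$, put $z_0$ midway between the two high sites, and set $w=0.625\,\delta$.
Then the mixing angles in \eq{main} are unchanged, and the tritium laboratories lie at $t=0.8+1.6\,D/\delta$.
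The overall mass scale remains free and can be used to keep $m_4=43$ eV there.
The condition $|U_{e4}|^2<0.005$ becomes
\beq
D/\delta>2.7\,.
\label{condition}
\eeq
The heights in Table~\ref{tab:sites} give $D/\delta=3.5$.

Lateral offsets of a few hundred meters could move this ratio in either direction.
Equation~(\ref{condition}) is therefore an assumption, which can be checked with a three-dimensional Earth model.
If it fails, the gallium anomaly can still be explained by centering a narrower shell on Baksan with $u=0.12$.
That requires only that Baksan be separated in $z$ from the null searches.

\section{Cosmology}
\label{sec:cosmology}

As in Ref.~\cite{DD}, we rely on DM to make the sterile neutrino heavy at early times, and we take a reheat temperature of 10 MeV for definiteness.
Our $\phi$ cannot be the DM, since its Galactic oscillation would move the shell by more than 10 km.
We first explain why we choose a rotating field for this role.

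\subsection{Zero Crossings of a Real Field}

A real oscillating field that dominates $m_s$ drives it through zero twice per period.
Appendix~\ref{sec:crossing} shows that a fast crossing converts an active neutrino with probability
\beq
P=\frac{[2\pi\Ai'(0)]^2\,m_D^2}{(2E|\dot m_s|)^{2/3}}=\frac{2.64\,m_D^2}{(2E|\dot m_s|)^{2/3}}\,,
\label{Pzero}
\eeq
valid for $P\ll1$.

The DD dark matter reference point has $m_D=0.3$ eV and a Yukawa coupling of $5\e{-14}$.
At $T=1$ MeV its scalar energy density is $10^{21}$ eV$^4$ and its period is about $10^{12}$ eV$^{-1}$ \cite{DD}.
Hence $|\dot m_s|=2.2\e{-3}$ eV$^2$ at a crossing.
For $E=3.15\,T$ we obtain $(2E|\dot m_s|)^{1/3}=24$ eV and $P=4\e{-4}$.
The estimate in Ref.~\cite{DD} is $P\lesssim4\e{-8}$.
It uses the mass splitting at maximal mixing, whereas the amplitude accumulates mostly at $|m_s|\sim24$ eV.

There are $4\e{3}$ crossings per Hubble time, so the summed probability is of order one.
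Moreover, the neutrinos from a single crossing would carry $3\e{22}$ eV$^4$ when $|m_s|$ reaches its maximum of $0.5$ GeV, which exceeds the energy in the field.
The history assumed at that reference point is thus not self-consistent.

\subsection{Rotating Scalar Dark Matter}

A field that rotates in the complex plane avoids these fast crossings.
We take $X=|X|e^{-im_X\tau}$, with $\tau$ the cosmic time, and let $\rho_X=2m_X^2|X|^2$ be all of the DM.
This is an initial condition, of the kind produced by the Affleck--Dine mechanism \cite{AD}.
Since $m_X$ exceeds the Hubble rate ${\cal H}$ at all times considered, $X$ redshifts as matter.
With $\rho_X=9.7\e{-12}$ eV$^4$ and $T_\nu=1.68\e{-4}$ eV today,
\beq
M_X\equiv g_X|X|=1.0~{\rm eV}\left(\frac{T_\nu}{\rm eV}\right)^{3/2}.
\label{MX}
\eeq

At reheating, the baryon density of 90 g/cm$^3$ sources $g_s\phi\approx0.5$ MeV.
We assume an initial displacement no larger than a few times this.
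Oscillations of $\phi$ also redshift as $T_\nu^{3/2}$, so $g_s|\phi|\lesssim10^{-4}M_X$ and can be neglected.
The mass $m_s$ then moves on a shrinking circle of radius $M_X$ centered at $M-i\mu$.
For $T_\nu>3$ keV we have $m_4>50\,T_\nu$.
The circle comes near the origin only when $M_X\approx M$, at $T_\nu\approx0.5$ keV.

At that time $|\dot m_s|=m_XM$, and the smallest possible value of $m_4$ is $m_D$.
The adiabaticity parameter of Appendix~\ref{sec:crossing} therefore satisfies
\beq
\kappa\ge\frac{m_D^3}{2Em_XM}\approx3\e{4}\,\frac{T_\nu}{E}\,.
\eeq
The conversion probability per pass is of order $e^{-4\kappa/3}$.
Including the thermal weight, the exponent obeys $E/T_\nu+4\kappa/3>350$ for all $E$.
There are at most $m_X/{\cal H}\sim10^{12}$ passes, so this production is negligible.
Pair creation of $\nu_4$ or of the scalar partners is suppressed by $\exp[-\pi m_D^2/(m_XM)]$, with an exponent above $10^7$.

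Weak collisions produce a fraction $Y=n_4/n_\nu$ at a rate per e-fold of order $(\Gamma/{\cal H})\langle\sin^2\theta\rangle$, even without the Boltzmann suppression.
Here $\Gamma\sim G_F^2T_\nu^5$, so $\Gamma/{\cal H}\approx3\e{-19}(T_\nu/{\rm eV})^3$.
Averaging \eq{m4} over the circle gives
\beq
\langle\sin^2\theta\rangle=\frac{m_D^2}{\sqrt{\prod_\pm\left[(M_X\pm M)^2+m_D^2\right]}}\,.
\eeq
Each of the ten e-folds with $M_X\gg M$ contributes $3\e{-18}$.
The epoch $M_X\approx M$ contributes $(\Gamma/{\cal H})(2m_D^2/3M^2)\ln(2M/m_D)\approx2\e{-17}$.
Hence
\beq
Y\lesssim10^{-16}\,.
\eeq

We must also check that neutrinos do not disturb the scalar fields.
The light masses are independent of $\phi$ and $X$, so the light states generate no thermal potential for them.
The Boltzmann factor confines $\nu_4$ production to $T_\nu\lesssim1$ keV.
The resulting source for $\phi$ is $g_sn_4\lesssim10^{-15}$ eV$^3$, well below $m_\phi^2\phie=3\e{-14}$ eV$^3$.
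The effect on $X$ is smaller still.

\subsection{Absolute Mass Constraints}

Only the three light states are populated.
Nucleosynthesis and $N_{\rm eff}$ therefore take their standard values, and $\sum m_i=m_2+m_3=0.059$ eV at all redshifts.
This is the smallest sum allowed by oscillation data.

\section{Solar Neutrinos}

The solar density varies slowly on the scale $1/m_\phi$, so $\phi=g_nn_N/m_\phi^2$ and
\beq
m_s=M\left(1-\frac{\rho}{\rho_*}\right)-i\mu\,,
\eeq
where $\rho_*=\rho_{\rm eff}(1-1/x)/2=1.7$ g/cm$^3$.
In the production region $\rho>10$ g/cm$^3$, so $m_4>50$ keV and $\sin^2\theta<4\e{-9}$.

Each neutrino then meets two layers of large mixing.
The first is at $\rho=\rho_*$, near half the solar radius.
The density scale height there is about $6.6\e{4}$ km \cite{BP}, giving a slope $\sigma_\odot=0.16$ eV/km.
The second is the terrestrial shell.
In Appendix~\ref{sec:crossing} we prove that the probability of leaving the massless eigenstate in such a layer obeys
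\beq
P<\frac{4}{(\kappa-2)^2}\qquad(\kappa>2,\ u=0.2)\,.
\label{bound}
\eeq
For the terrestrial shell,
\beq
\kappa=\frac{m_c^3}{2E\sigma\cos\zeta}=\frac{34~{\rm GeV}}{E\cos\zeta}\,,
\label{kappa}
\eeq
where $\zeta$ is the zenith angle at the crossing.
Thus $P<2\e{-6}$ for $E<20$ MeV, and the solar layer is more adiabatic still.

The crossing also gives the massless state a geometric phase \cite{Berry}.
If $\nu_s$ mixed with a generic flavor combination, this phase would cause $\nu_1\leftrightarrow\nu_2$ transitions.
With \eq{Yukawa} it multiplies a mass eigenstate and drops out of the incoherent solar flux.

Solar matter spoils this cancellation only slightly.
At $E=15$ MeV the splitting is $k=\Delta m^2_{21}/2E=1.25\e{-2}$ km$^{-1}$.
In the layer, the matter potential is $V=5.6\e{-4}$ km$^{-1}$, and the geometric term shifts the $\nu_1$ level by at most $u\sigma_\odot/\mu=5.2\e{-3}$ km$^{-1}$.
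The angle between the matter and mass eigenstates is $V|U_{e1}U_{e2}|$ divided by the level splitting.
It changes from $0.020$ to at most $0.036$ and back.
The transition amplitude is bounded by this total variation, so the probability is at most $10^{-3}$, and it is smaller at lower energies.

Let $P_i$ be the standard three-flavor probability of arriving as $\nu_i$.
To this accuracy, the daytime survival probability is
\beq
P_{ee}=\sum_{i=1}^3P_i|U_{ei}|^2-P_1|U_{e1}|^2\sin^2\theta(z_{\rm det})\,.
\label{Psolar}
\eeq
The fractional reduction is less than $\sin^2\theta$ at the detector.
It is below $1.8\%$ at Gran Sasso and below $0.8\%$ at Kamioka and Sudbury.
SAGE is the exception.
About 78\% of the gallium capture rate comes from $\nu_1$, so its standard prediction of $67.5^{+1.4}_{-1.1}$ SNU \cite{ER} becomes $61$ SNU.
The measured value, about $65.4\pm4.2$ SNU \cite{ER}, is one standard deviation higher.

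\section{Supernova Neutrinos}

In a supernova core the field $\phi$ is very large, so $\nu_4$ is too heavy to produce and its mixing is negligible.
The emitted neutrinos cross the density $\rho_*$ in the stellar envelope and then the terrestrial shell.
For $E<100$ MeV and any envelope scale height larger than $\ell$, \eq{bound} gives a conversion probability below $4\e{-5}$ in each layer.

\section{Atmospheric Neutrinos}

Nearly every detected atmospheric neutrino has crossed the shell once, moving downward, shortly after production.
Its $\nu_1$ component is multiplied by a factor $S$ that depends only on $E\cos\zeta$.
For $E\cos\zeta\lesssim1$ GeV, the loss to $\nu_4$ is below $0.4\%$ and Appendix~\ref{sec:crossing} gives
\beq
S\simeq e^{\mp i\gamma}\,,\qquad\gamma=\pi\left(1-\sqrt{1-u}\right)=0.33\,,
\label{gamma}
\eeq
where the upper sign is for neutrinos.
Immediately below the shell, $P_{\alpha\beta}=4|U_{\alpha1}U_{\beta1}|^2\sin^2(\gamma/2)$ for different flavors $\alpha$ and $\beta$.
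For a $2:1$ ratio of $\nu_\mu$ to $\nu_e$, both down-going fluxes change by less than 1\%.
For up-going neutrinos, $\gamma$ shifts the phases of the ordinary oscillations.

At higher energies the crossing is not adiabatic.
To lowest order in $m_D$,
\beq
1-|S|^2=\left(\frac{2\pi m_D}{m_E}\right)^2\left[\Ai'(\eta^2)\pm\eta\,\Ai(\eta^2)\right]^2,
\label{Airy}
\eeq
where $m_E=(2E\sigma\cos\zeta)^{1/3}$ and $\eta=\mu/m_E$.
For neutrinos the two terms partly cancel, and the loss is at most $0.11\,m_D^2/\mu^2\approx3\%$.
For antineutrinos it reaches $3.6\,m_D^2/\mu^2$ at $E\cos\zeta\approx30$ GeV.
There the expansion tells us only that the $\bar\nu_1$ loss is of order one.

Since $P_{\mu\mu}=|1-|U_{\mu1}|^2(1-S)|^2$, we estimate a $\bar\nu_\mu$ deficit of 5--15\% at these energies, or a few percent of all muon events.
The smaller $\bar\nu_e$ flux is depleted more strongly.
The muon deficit is well within the flux normalization uncertainty \cite{Barr}, but its energy and angular dependence may be accessible to IceCube and Super-Kamiokande.
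Published sterile neutrino fits assume constant mixing and do not apply.
A dedicated fit could confirm or exclude our reference point.

\section{Conclusions}

We have shown that a sterile neutrino whose mass is sourced by the Earth can account for the gallium and LSND rates together while satisfying the reactor, tritium, and accelerator limits.
This goes beyond Ref.~\cite{DD}, where those limits apply in full.
Mixing with a single massless state protects solar neutrinos.
Rotating DM keeps the sterile abundance negligible and avoids the zero crossings that spoil the original DM reference point.
The price is an enlarged scalar sector, tuned masses, and a shell that must be placed at the right height.

The model can be tested in several ways.
A gallium source experiment near sea level should find a ratio above $0.98$, and JSNS$^2$ \cite{JSNS} should see no LSND signal.
A stopped-pion experiment at Los Alamos should see a 15\% deficit of $\nu_e$.
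Tritium spectra should show a kink with $|U_{e4}|^2\approx3\e{-3}$, which at our reference point lies just outside the present KATRIN window.
Finally, the Jinping laboratory, at an altitude of about $1.6$ km, lies within the shell, so \eq{Psolar} predicts that its low-energy solar $\nu_e$ flux is about 10\% below that at Gran Sasso.

\appendix

\section{Radiative Corrections}
\label{sec:loops}

The $\nu_4$ loop contributes $-F(m_4^2)/16\pi^2$ to the scalar potential, where $F(y)=y^2[\ln(y/Q^2)-3/2]$ and $Q$ is the renormalization scale \cite{CW}.
For $m_4\sim M$ this far exceeds $m_\phi^2\phie^2=6\e{-3}$ eV$^4$, and no polynomial counterterm can remove the logarithm.
We therefore add two complex scalars with
\beq
-{\cal L}\supset\left(|m_s|^2+m_D^2+\Delta\right)\left(|N_1|^2+|N_2|^2\right).
\eeq
The equality of the boson and fermion couplings follows if the sterile sector is supersymmetric, with superpotential $m_sN_1N_2$ and soft mass squared $m_D^2+\Delta$; compare Ref.~\cite{FNW}.
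The remaining superpartners are assumed to be unexcited and not to couple to nucleons.

The light masses are field independent, so the one-loop potential is
\begin{align}
V_1&=\frac{F(m_4^2+\Delta)-F(m_4^2)}{16\pi^2}\nonumber\\
&\simeq\frac{\Delta\,m_4^2}{8\pi^2}\left(\ln\frac{m_4^2}{Q^2}-1\right).
\end{align}
With $Q=M$ and $g_s\phie\simeq M$,
\beq
\frac{|\partial_\phi V_1|}{m_\phi^2\phie}=\frac{g_s^2|\Delta|}{4\pi^2m_\phi^2}\,\frac{|{\rm Re}\,m_s|}{M}\left|\ln\frac{m_4^2}{M^2}\right|.
\eeq
Since $g_s^2/(4\pi^2m_\phi^2)=4\e{8}$ eV$^{-2}$, this is at the percent level in the mantle and above for $|\Delta|\lesssim10^{-11}$ eV$^2$.
That is a tuning of $10^{-12}$ relative to $m_D^2$, compared with the $10^{-10}$ tuning of the quartic coupling in Ref.~\cite{DD}.
We also treat $m_\phi$ and $m_X$ as renormalized inputs and do not explain their smallness.

The Yukawa coupling $y_s=\sqrt2\,m_D/v=1.7\e{-11}$, with $v=246$ GeV, breaks the cancellation at two loops by about $y_s^2m_4^4/(16\pi^2)^2$.
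This is $10^{-10}$ eV$^4$ for $m_4\sim M$, and $10^{-5}\rho_X$ at reheating, so it can be neglected.
One may also add $\lambda_\phi\phi^4/4!$ with $\lambda_\phi\sim10^{-52}$.
This changes $\phi$ by 3\% at the center of the Sun and by much less in the Earth.
It places $\phi$ in the regime where self-interactions suppress black hole spin-down by superradiance \cite{SR}.

\section{The Field of the Earth}
\label{sec:earth}

We write the Earth as a sum of uniform spheroids with densities $\rho_j$, mean radii $a_j$, and flattenings $f_j$.
Their surfaces are $r=a_j[1-\frac23f_jP_2(\sin\beta)]$.
The Green's function is $m_\phi\sum_{lm}i_l(m_\phi r_<)k_l(m_\phi r_>)Y_{lm}Y_{lm}^*$, with $i_0(y)=\sinh y/y$ and $k_0(y)=e^{-y}/y$.
To first order in $f_j$, the exterior field is
\begin{multline}
\phi=\frac{g_n}{m_N}\sum_j\rho_ja_j^2\Big[i_1(x_j)k_0(m_\phi r)\\
-\tfrac23f_jx_j\,i_2(x_j)k_2(m_\phi r)P_2\Big],
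\label{multipole}
\end{multline}
where $x_j=m_\phi a_j$ and $m_N$ is the mass per nucleon.
Using $i_1(y)\simeq e^y(y-1)/2y^2$, the monopole reduces to \eq{phi} with
\beq
\rho_{\rm eff}=\sum_jW_j\,,\qquad W_j=\rho_j\,e^{x_j-x}\,\frac{x_j-1}{x-1}\,.
\eeq
Since $k_0'=-k_1$, the level surface of \eq{multipole} at $r\simeq R_\oplus$ has a flattening $f_\phi$ given by
\beq
\frac{f_\phi}{f}=\frac{\sum_jW_jq_j}{\sum_jW_j}\,,\qquad
q_j=\frac{f_ja_j}{fR_\oplus}\,\frac{i_2(x_j)\,k_2(x)}{i_1(x_j)\,k_1(x)}\,,
\eeq
where $f=1/298$ is the flattening of sea level.

Table~\ref{tab:earth} gives a four-step approximation to the PREM profile \cite{PREM} with approximate hydrostatic flattenings.
It yields $\rho_{\rm eff}=3.70$ g/cm$^3$ and $f_\phi/f=0.970$.
The height of sea level above a surface of constant $\phi$ varies as $(f-f_\phi)R_\oplus\cos^2\beta=0.65~{\rm km}\,\cos^2\beta$, which gives \eq{z}.

\begin{table}
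\centering
\caption{The four-step Earth model. The density steps $\rho_j$ and weights $W_j$ are in g/cm$^3$.}
\begin{tabular}{|c|c|c|c|c|}
\hline
Depth (km) & $\rho_j$ & $f_j/f$ & $W_j$ & $q_j$\\\hline
0 & 3.3 & 1 & 3.300 & 0.988\\
550 & 1.2 & 0.95 & 0.362 & 0.844\\
1500 & 0.7 & 0.87 & 0.026 & 0.624\\
2890 & 5.8 & 0.76 & 0.009 & 0.356\\\hline
\end{tabular}
\label{tab:earth}
\end{table}

For a massless field, MICROSCOPE requires $g_n\lesssim8\e{-25}$ \cite{MICROSCOPE,DD}.
At the satellite's altitude of 710 km, the gradient of \eq{phi} is smaller than in the massless case by the factor
\beq
\frac{3\rho_{\rm eff}}{2\bar\rho}\,\frac{(x-1)(1+m_\phi r)}{x^3}\,e^{-m_\phi(r-R_\oplus)}=0.021\,,
\eeq
where $\bar\rho=5.51$ g/cm$^3$.
The signal scales as $g_n^2$, so the limit becomes $g_n\lesssim5.5\e{-24}$.

Finally, consider a lateral density anomaly $\delta\rho$ at distance $s$ from a site.
Neglecting curvature, it shifts the effective height by
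\beq
\delta z=-\frac{m_\phi}{2\pi\rho_{\rm eff}}\int d^3s\,\delta\rho\,\frac{e^{-m_\phi s}}{s}\,.
\eeq
Suppose topography of height $h_t$ and density $\rho_t$ is compensated at depth $d$.
The difference between the kernels at the surface and at depth $d$ is positive, and its integral over the plane gives
\beq
|\delta z|\le\frac{\rho_t}{\rho_{\rm eff}}\left(1-e^{-m_\phi d}\right)\max|h_t|\,.
\eeq
Mountains with $h_t=3$ km and crustal roots at $d=40$ km give $0.17$ km.
Topography supported by mantle flow, with $h_t\sim0.5$ km \cite{Hoggard} and $d\sim500$ km, gives $0.3$ km.
These are estimates of the size of the offsets; we have not computed them site by site.

\section{Crossing a Layer of Large Mixing}
\label{sec:crossing}

Consider \eq{H} along a path on which $m_s$ varies linearly.
After absorbing a sign into $\nu_s$, we can write $m_s=m_c(t+ic)$, where $t$ increases along the path.
For a downward crossing of the terrestrial shell, $c=+\sqrt{1-u}$ for neutrinos and $c=-\sqrt{1-u}$ for antineutrinos.
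In units of $t$, the eigenvalues are $0$ and $\kappa(1+t^2)$, where $\kappa=m_c^3/(2E|\dot m_s|)$.

\subsection{Slow Crossings}

The eigenvectors are
\beq
|0\rangle=\frac1{m_4}\begin{pmatrix}m_s\\-m_D\end{pmatrix},\qquad
|4\rangle=\frac1{m_4}\begin{pmatrix}m_D\\ m_s^*\end{pmatrix}.
\eeq
Direct differentiation gives $\langle4|\partial_t|0\rangle=G$ and $\langle0|\partial_t|0\rangle=-\langle4|\partial_t|4\rangle=iB$, with
\beq
G=\frac{\sqrt u}{1+t^2}\,,\qquad B=-\frac{c}{1+t^2}\,.
\eeq
Write the state as $e^{-i\int B\,dt}\,(a|0\rangle+b|4\rangle)$, with $a=1$ and $b=0$ at $t=-\infty$.
Then
\beq
a'=Gb\,,\qquad b'=-i\Omega b-Ga\,,
\eeq
where $\Omega=\kappa(1+t^2)-2B$.
For $\kappa>2$, the function
\beq
\epsilon=\frac G\Omega=\frac{\sqrt u}{\kappa(1+t^2)^2+2c}
\eeq
is positive and has a single maximum, $\epsilon_0\le\sqrt u/(\kappa-2)$.
The combination $\xi=b-i\epsilon a$ vanishes initially and obeys
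\beq
\xi'=-i\Omega\xi-i\epsilon'a-i\epsilon Gb\,.
\eeq
Since $\Omega$ is real and $|a|,|b|\le1$,
\beq
|\xi|\le\int\left(|\epsilon'|+\epsilon G\right)dt\le(2+\pi\sqrt u)\,\epsilon_0\,.
\eeq
Hence, everywhere along the path,
\beq
|b|\le\frac{\sqrt u\,(3+\pi\sqrt u)}{\kappa-2}\,.
\eeq
For $u=0.2$ the numerator is $1.97$, which proves \eq{bound}.

It also follows that $|a-1|\le\pi\sqrt u\,\max|b|$, which is of order $1/\kappa$.
As $t$ runs from $-\infty$ to $\infty$, the vector $|0\rangle$ goes from $-\nu_1$ to $+\nu_1$, and $\int B\,dt=-\pi c$.
Thus $S=-e^{i\pi c}+{\cal O}(1/\kappa)$, which is \eq{gamma}.
If $|0\rangle$ is rephased so that its $\nu_1$ component is real, the geometric level shift is $-\sin^2\theta$ times the gradient of $\arg m_s$.
Its magnitude is at most $u|\dot m_s|/\mu$, as used for the Sun.

For $\kappa\gg1$, the probability left in $|4\rangle$ after a complete crossing is exponentially small.
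The Dykhne--Davis--Pechukas formula \cite{DDP} gives the exponent as twice the imaginary part of the integral of the gap up to its nearest complex zero.
Here that zero is at $t=i$, so
\beq
-\ln P\simeq2\kappa\,{\rm Im}\int_0^i(1+t^2)\,dt=\frac{4\kappa}3\,.
\eeq

\subsection{Fast Crossings}

To first order in $m_D$, we may set the $\nu_1$ amplitude to one in \eq{H}.
Define $m_E=(2E|\dot m_s|)^{1/3}$, $y={\rm Re}\,m_s/m_E$, and $\eta=\mu/m_E$.
The phase accumulated by the sterile state is $y^3/3+\eta^2y$.
Up to an overall phase, its final amplitude is
\beq
A_s=\frac{m_D}{m_E}\int_{-\infty}^\infty dy\,(y\mp i\eta)\,e^{i(y^3/3+\eta^2y)}\,.
\eeq
Using $\int dy\,e^{i(y^3/3+py)}=2\pi\Ai(p)$ and its derivative with respect to $p$, we obtain
\beq
A_s=-2\pi i\,\frac{m_D}{m_E}\left[\Ai'(\eta^2)\pm\eta\,\Ai(\eta^2)\right].
\eeq
This gives \eq{Airy}.
Setting $\mu=0$, with $\Ai'(0)=-0.2588$, gives \eq{Pzero}.

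\begin{thebibliography}{99}

\bibitem{BEST} V.~V.~Barinov {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 128}, 232501 (2022).
\bibitem{ER} S.~R.~Elliott and R.~G.~H.~Robertson, arXiv:2610.22219.
\bibitem{LSND} A.~Aguilar {\it et al.} (LSND), Phys.\ Rev.\ D {\bf 64}, 112007 (2001).
\bibitem{whitepaper} M.~A.~Acero {\it et al.}, arXiv:2203.07323.
\bibitem{Hagstotz} S.~Hagstotz {\it et al.}, arXiv:2003.02289.
\bibitem{solarbounds} K.~Goldhagen, M.~Maltoni, S.~Reichard, and T.~Schwetz, arXiv:2109.14898; M.~C.~Gonzalez-Garcia, M.~Maltoni, and J.~P.~Pinheiro, arXiv:2411.16840.
\bibitem{DD} H.~Davoudiasl and P.~B.~Denton, ``Sterile Neutrino Shape-shifting Caused by Dark Matter,'' arXiv:2301.09651.
\bibitem{KATRIN} H.~Acharya {\it et al.} (KATRIN), Nature {\bf 648}, 70 (2025), arXiv:2503.18667.
\bibitem{MicroBooNE} MicroBooNE Collaboration, Nature {\bf 648}, 64 (2025).
\bibitem{reactor} STEREO Collaboration, Nature {\bf 613}, 257 (2023); PROSPECT Collaboration, arXiv:2406.10408.
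\bibitem{KNW} D.~B.~Kaplan, A.~E.~Nelson, and N.~Weiner, arXiv:hep-ph/0401099.
\bibitem{Zurek} K.~M.~Zurek, arXiv:hep-ph/0405141.
\bibitem{Ciuffoli} E.~Ciuffoli, J.~Evslin, and H.~Li, arXiv:1205.5499.
\bibitem{Schwetz} T.~Schwetz, arXiv:0710.2985.
\bibitem{BGK} V.~Brdar, J.~Gehrlein, and J.~Kopp, JHEP {\bf 05}, 143 (2023), arXiv:2303.05528.
\bibitem{FS} Y.~Farzan and T.~Schwetz, SciPost Phys.\ {\bf 15}, 172 (2023).
\bibitem{Bezrukov1} F.~Bezrukov, A.~Chudaykin, and D.~Gorbunov, arXiv:1705.02184.
\bibitem{Farzan} Y.~Farzan, arXiv:1907.04271.
\bibitem{Cline} J.~M.~Cline, arXiv:1908.02278.
\bibitem{Bezrukov2} F.~Bezrukov, A.~Chudaykin, and D.~Gorbunov, arXiv:1809.09123; arXiv:1911.08502.
\bibitem{Plestid} R.~Plestid and S.~Tevosyan, arXiv:2409.17396.
\bibitem{AD} I.~Affleck and M.~Dine, Nucl.\ Phys.\ B {\bf 249}, 361 (1985).
\bibitem{spin} L.~A.~Boyle, R.~R.~Caldwell, and M.~Kamionkowski, arXiv:astro-ph/0105318.
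\bibitem{FNW} R.~Fardon, A.~E.~Nelson, and N.~Weiner, arXiv:hep-ph/0507235.
\bibitem{Cadeddu} M.~Cadeddu {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 137}, 131805 (2026).
\bibitem{Giunti} C.~Giunti, Y.-F.~Li, and R.-P.~Zhang, arXiv:2605.10353.
\bibitem{KARMEN} B.~Armbruster {\it et al.} (KARMEN), Phys.\ Rev.\ D {\bf 65}, 112001 (2002).
\bibitem{NOMAD} P.~Astier {\it et al.} (NOMAD), Phys.\ Lett.\ B {\bf 570}, 19 (2003).
\bibitem{numu} I.~E.~Stockdale {\it et al.}, Phys.\ Rev.\ Lett.\ {\bf 52}, 1384 (1984); P.~Adamson {\it et al.} (MINOS+), Phys.\ Rev.\ Lett.\ {\bf 122}, 091803 (2019).
\bibitem{Troitsk} A.~I.~Belesev {\it et al.}, arXiv:1307.5687.
\bibitem{KATRINkeV} M.~Aker {\it et al.} (KATRIN), arXiv:2207.06337.
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895, as quoted in Ref.~\cite{ER}.
\bibitem{NuFIT} I.~Esteban {\it et al.}, arXiv:2410.05380.
\bibitem{CS} J.~M.~Conrad and M.~H.~Shaevitz, arXiv:1106.5552, and references therein.
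\bibitem{BP} J.~N.~Bahcall, M.~H.~Pinsonneault, and S.~Basu, arXiv:astro-ph/0010346.
\bibitem{Berry} M.~V.~Berry, Proc.\ R.\ Soc.\ A {\bf 392}, 45 (1984).
\bibitem{Barr} G.~D.~Barr, T.~K.~Gaisser, S.~Robbins, and T.~Stanev, arXiv:astro-ph/0611266.
\bibitem{JSNS} D.~H.~Lee {\it et al.} (JSNS$^2$), arXiv:2602.06274.
\bibitem{CW} S.~Coleman and E.~Weinberg, Phys.\ Rev.\ D {\bf 7}, 1888 (1973).
\bibitem{SR} M.~Baryakhtar, M.~Galanis, R.~Lasenby, and O.~Simon, arXiv:2011.11646.
\bibitem{PREM} A.~M.~Dziewonski and D.~L.~Anderson, Phys.\ Earth Planet.\ Inter.\ {\bf 25}, 297 (1981).
\bibitem{MICROSCOPE} P.~Touboul {\it et al.} (MICROSCOPE), Phys.\ Rev.\ Lett.\ {\bf 129}, 121102 (2022); P.~Fayet, arXiv:1712.00856.
\bibitem{Hoggard} M.~J.~Hoggard, N.~White, and D.~Al-Attar, Nature Geosci.\ {\bf 9}, 456 (2016).
\bibitem{DDP} A.~M.~Dykhne, Sov.\ Phys.\ JETP {\bf 14}, 941 (1962); J.~P.~Davis and P.~Pechukas, J.\ Chem.\ Phys.\ {\bf 64}, 3129 (1976).

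\end{thebibliography}

\end{document}
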